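\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\dom}{\preccurlyeq}
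\newcommand{\sous}{\backslash}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Faltings heights on hybrid orbits]{Faltings heights on hybrid orbits: a short proof of the hybrid conjecture in abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of the theorem of Richard and Yafaev that the hybrid conjecture holds for Shimura varieties of abelian type, by transferring the height bound for CM abelian varieties to a whole hybrid orbit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For an abelian variety, the Mordell-Lang conjecture unites a statement about torsion points with a statement about finitely generated subgroups. For a Shimura variety, the corresponding statements are the André-Oort conjecture, about special points, and the generalised André-Pink-Zannier conjecture, about Hecke orbits. In abelian type, the proof of the first was completed by Tsimerman~\cite{Ts}, and the second was proved by Richard and Yafaev~\cite{RY1,RY2}. The statement that unites them is the \emph{hybrid conjecture} of~\cite{RY3}; see also~\cite{BD}.

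For a point~$x$ of a Shimura datum, we write~$(M_x,X_x)$ for the smallest subdatum containing~$x$. Subvarieties are closed and defined over~$\C$, unless we say otherwise.

\begin{definition}[\cite{RY3,RY4}]\label{def:hybrid}
Let~$(G,X)$ and~$(M,X_M)$ be Shimura data, with~$x\in X_M$ Hodge generic. A point~$x'\in X$ belongs to the \emph{hybrid orbit} of~$x$ if some morphism of Shimura data~$\Phi:(M,X_M)\to(M^{ad}_{x'},X^{ad}_{x'})$ sends~$x$ to~$x'^{ad}$.
\end{definition}

\begin{conjecture}[Hybrid conjecture]\label{conj:hybrid}
An irreducible subvariety of $Sh_K(G,X)$ which meets the image of a hybrid orbit in a Zariski dense subset is weakly special.
\end{conjecture}

We give a new proof of the main theorem of~\cite{RY4}.

\begin{theorem}[Richard-Yafaev]\label{thm:main}
Conjecture~\ref{conj:hybrid} is true whenever~$(G,X)$ is of abelian type.
\end{theorem}

Neither~$x$ nor the subvariety is assumed to be defined over~$\Qb$. By~\cite{RY3}, the theorem implies the Zilber-Pink conjecture for hypersurfaces of weakly special subvarieties, in abelian type.

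The only earlier proof we know is that of~\cite{RY4}; the later work~\cite{RY5,Ri} on mixed Shimura varieties takes it as an input. The heart of that proof is a lower bound for Galois orbits, obtained by analysing the images of adelic Galois representations. It relies on the uniform integral Tate property and the $p$-adic invariant theory of~\cite{RY2}, on the results of~\cite{RY1} about adelic orbits and Siegel sets, and on a study of heights, discriminants and class groups of tori.

The proof below uses none of this, and no result of~\cite{RY1,RY2,RY3,RY4}. Its deep ingredients are essentially those of the André-Oort conjecture for~$\cA_g$: the estimates of Masser and Wüstholz, the bound for heights of CM abelian varieties, point counting, and the Ax-Lindemann theorem. In particular it also reproves the generalised André-Pink-Zannier conjecture in abelian type.

Here is the idea. A hybrid orbit in~$\cA_g$ can contain infinitely many isogeny classes of abelian varieties without CM factor, so the isogeny estimate for one fixed abelian variety is not enough. One needs a bound for Faltings heights across the orbit. After splitting the orbit into finitely many pieces, the complex structure of a member~$B$ takes the form
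\[
J=\phi(\xi)+c.
\]
Here~$\xi$ is a fixed real element of a fixed semisimple Lie algebra, $\phi$ is a rational representation of that algebra, and~$c$ lies in the centre of~$\End(B)\otimes\R$. An isogeny and Zarhin's trick make~$\phi$ integral, and then there are only finitely many possible~$\phi$. Replacing~$\xi$ by a fixed special point, and keeping~$c$, is therefore achieved by one of \emph{finitely many algebraic correspondences}. The result is a CM abelian variety. Its height is small, and a fixed correspondence changes heights by a bounded factor. The estimates of Masser and Wüstholz then give the Galois bound.

This transfer of heights is the new step. The rest adapts known ideas. The strategy is that of Pila and Zannier~\cite{PZ}. It was combined with isogeny estimates by Habegger and Pila~\cite{HP12,Pi} for products of modular curves. Orr~\cite{Or} did so for isogeny classes in~$\cA_g$, and treated transcendental points by specialisation. Playing a subpolynomial height bound against the estimates of Masser and Wüstholz is Tsimerman's idea~\cite{Ts}, and endomorphism estimates are used for Galois bounds in~\cite{DO,BM}. From Richard and Yafaev~\cite{RY1,RY4} we take the idea of measuring a point by the denominator of a Lie algebra homomorphism together with a central discriminant. They also use an auxiliary special point, in order to bound class groups.

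\subsection*{Summary of the article}
In~\S\ref{sec:param} we parametrise hybrid orbits in~$\cA_g$ by the pairs~$(\phi,c)$, and define a complexity~$\Delta$. In~\S\ref{sec:height} we bound the height of~$(\phi,c)$ in terms of~$\Delta$. Section~\ref{sec:CM} contains the transfer of heights. In~\S\ref{sec:Galois} we deduce that Galois orbits are polynomially large in~$\Delta$. In~\S\ref{sec:proof} we count points and prove Theorem~\ref{thm:main}. Results from the literature are stated in the section where they are first needed.

\subsection*{Notation}
We write~$u\ll v$ if~$u\le av$, and, as in~\cite{RY1}, $u\dom v$ if~$u\le av^b$, for some constants~$a,b>0$. The constants may depend on~$\eps$, on the dimension, on the point~$A$ of~\S\ref{sec:fixed} and on other fixed data. They never depend on the varying point.

\section{Parametrisation of hybrid orbits}\label{sec:param}
\emph{We restate the theorem in terms of Lie algebras, and describe the relevant points of~$\cA_g$ by linear data.}

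\subsection{The type of a point}\label{sec:type}
The \emph{type} of a point~$x\in X$ is the isomorphism class of the pair~$(\fm_x,\xi_x)$, where
\[
\fm_x=\operatorname{Lie}(M_x^{ad}),\qquad \xi_x=\frac{d}{dt}\Big|_{t=0}x^{ad}(e^{it})\in\fm_x\otimes\R .
\]
Isomorphisms are required to be defined over~$\Q$. The type is invariant under~$G(\Q)$, so a point of~$Sh_K(G,X)$ has a type. It is unchanged if we embed~$(G,X)$ in a larger datum or pass to~$(G^{ad},X^{ad})$.

A \emph{quotient} of a type is obtained by dividing by an ideal of the Lie algebra. A semisimple Lie algebra has finitely many ideals, so a type has finitely many quotients.

In Definition~\ref{def:hybrid}, the group~$\Phi(M_x)$ is the Mumford-Tate group of~$x'^{ad}$, which is~$M_{x'}^{ad}$. Hence the type of~$x'$ is a quotient of the type of~$x$, and only finitely many types occur in a hybrid orbit. Theorem~\ref{thm:main} thus follows from the next statement.

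\begin{theorem}\label{thm:type}
Let~$(G,X)$ be of abelian type, and let~$V\subseteq Sh_K(G,X)$ be an irreducible subvariety. If~$V$ contains a Zariski dense set of points of one type, then~$V$ is weakly special.
\end{theorem}

\subsection{Facts on the Siegel space}\label{sec:siegel}
Let~$\psi$ be the standard symplectic form on~$\Z^{2g}$. We view the Siegel space as
\[
\cH_g=\{J\in\fsp_{2g}(\R)\mid J^2=-1,\ \psi(v,Jv)>0\text{ for }v\neq0\}.
\]
We write~$[J]\in\cA_g(\C)=Sp_{2g}(\Z)\sous\cH_g$ for the principally polarised abelian variety~$(\R^{2g}/\Z^{2g},J,\psi)$. The coarse moduli space~$\cA_g$ is defined over~$\Q$, and~$F(B)$ denotes the field generated over~$F\subseteq\C$ by the coordinates of a point~$B$.

We say that a Lie algebra over~$\Q$ \emph{contains} a real element if its real span does. Let~$\fh(J)$ be the smallest rational Lie subalgebra of~$\fsp_{2g}$ containing~$J$. It is the Lie algebra of the Hodge group,\footnote{Over~$\C$ it is generated by the~$\Aut(\C)$-conjugates of~$J$. Each of them spans the Lie algebra of a torus, so~$\fh(J)$ is algebraic.} and is therefore reductive. Write
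\[
\fh(J)=\fm(J)\oplus\fz(J),\qquad J=\xi(J)+c(J),
\]
with~$\fm(J)$ the derived algebra and~$\fz(J)$ the centre. The type of~$J$ is~$(\fm(J),\xi(J))$. By minimality, no proper rational subalgebra of~$\fm(J)$ contains~$\xi(J)$.

For~$B=[J]$, let~$Z_B$ be the centre of~$\End(B)$. It is an order in a product of number fields~$E_B=Z_B\otimes\Q$. We put
\[
\delta(B)=|\disc Z_B|.
\]
A rational matrix commutes with~$J$ if and only if it commutes with~$\fh(J)$. Thus~$\End(B)\otimes\Q$ is the commutant of~$\fh(J)$, and~$\fz(J)\subseteq E_B$.

Let~$H\le Sp_{2g}$ be a connected reductive~$\Q$-subgroup, with Lie algebra~$\fh$, such that~$D_\fh:=\cH_g\cap\fh_\R$ is not empty. We use the following standard facts on Shimura subvarieties~\cite{De71,Mo}. They hold equally for a product of two Siegel spaces.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The set~$D_\fh$ is one orbit\footnote{For~$J,J'\in D_\fh$, the element~$p=J^{-1}J'$ of~$H(\R)$ is symmetric and positive for~$\psi(\cdot,J\cdot)$. Its real powers lie in~$H(\R)^+$, and~$J'=p^{-1/2}Jp^{1/2}$.} of~$H(\R)^+$. It is a Hermitian symmetric domain, possibly a point, and it contains a CM point.
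\item\label{S2} For a small enough arithmetic subgroup~$\Gamma$ of~$H^{ad}(\Q)^+$, the map~$J\mapsto[J]$ induces a finite morphism of algebraic varieties~$\Gamma\sous D_\fh\to\cA_g$. Its image is a special subvariety, and is defined over~$\Qb$.
\end{enumerate}
If~$\fh=\fh_1\oplus\fh_2$ is a sum of rational ideals, then~\ref{S1} gives~$D_\fh=D_1+D_2$, where~$D_i$ is an adjoint orbit in~$\fh_{i,\R}$. Taking~$\Gamma=\Gamma_1\times\Gamma_2$ and~$S_i=\Gamma_i\sous D_i$, we get a finite morphism
\begin{equation}\label{eq:product}
f:S_1\times S_2\to\cA_g,\qquad(\overline{J_1},\overline{J_2})\mapsto[J_1+J_2].
\end{equation}

\subsection{Points of a fixed type}\label{sec:fixed}
Fix~$A=[J_A]\in\cA_g(\C)$, and put~$\fm=\fm(J_A)$ and~$\xi=\xi(J_A)$. Let
\[
\Sigma=\{B\in\cA_g(\C)\mid B\text{ has the same type as }A\}.
\]
For~$B=[J]\in\Sigma$ there is a unique isomorphism~$\phi:\fm\to\fm(J)$ with~$\phi(\xi)=\xi(J)$. Thus
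\begin{equation}\label{eq:param}
J=\phi(\xi)+c,\qquad c\in\fz(J)_\R\subseteq E_B\otimes\R,
\end{equation}
and~$E_B$ commutes with~$\phi(\fm)$.

Being semisimple, $\fm$ has finitely many representations on~$\Q^{2g}$ up to isomorphism. After scaling, we can therefore fix a basis~$m_1,\dots,m_r$ of~$\fm$ such that each of these representations has a lattice stable under all the~$m_i$.

\begin{definition}
For~$B\in\Sigma$, let~$N(B)$ be the least common denominator of the entries of~$\phi(m_1),\dots,\phi(m_r)$. The \emph{complexity} of~$B$ is
\[
\Delta(B)=N(B)\,\delta(B).
\]
\end{definition}

Let~$D\subseteq\fm_\R$ be the orbit of~$\xi$ under~$\Aut(\fm_\R)^+$. By~\ref{S1} we have~$D_{\fh(J)}=\phi(D)+c$. So we can deform all the members of~$\Sigma$ simultaneously, by setting
\[
B_\eta=[\phi(\eta)+c]\qquad(\eta\in D).
\]
Neither~$N(B)$ nor~$B_\eta$ depends on the choice of~$J$ above~$B$.

We also fix a CM point of~$D_{\fh(J_A)}$, and let~$\tau\in D$ be its projection to~$\fm_\R$. Then~$\tau$ is contained in a commutative rational subalgebra~$\ft\subseteq\fm$ consisting of semisimple elements.

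\begin{lemma}\label{lem:stable}
The set~$\Sigma$ is stable under~$\Aut(\C/\Q(A))$.
\end{lemma}
\begin{proof}
Let~$B=[J]\in\cA_g(\C)$. The algebra~$\fm(J_A\oplus J)$ is the smallest rational subalgebra of~$\fm\oplus\fm(J)$ containing~$(\xi,\xi(J))$, and it projects onto both summands. Hence~$B\in\Sigma$ if and only if it is the graph of an isomorphism. This means that the derived Mumford-Tate groups of~$A$, $B$ and~$A\times B$ have the same dimension.

Hodge classes on abelian varieties are absolutely Hodge~\cite[Th.~2.11]{De82}. So conjugate abelian varieties have Mumford-Tate groups which are isomorphic over~$\Q_\ell$, and the three dimensions are invariant under conjugation.
\end{proof}

\section{Height of the parameters}\label{sec:height}
\emph{We show that the complexity controls the height of~$(\phi,c)$ in a fundamental domain. For CM points this is~\cite[Th.~3.1]{PT13}.}

Let~$R$ be an order of bounded rank in a product of number fields. For~$e\in R$, let~$\|e\|$ be the maximum of~$|\chi(e)|$ over the ring homomorphisms~$\chi:R\to\C$. Let~$\mu(R)$ be the least~$T$ such that the~$e\in R$ with~$\|e\|\le T$ span~$R\otimes\Q$. As~$\|e\|\ge1$ for~$e\ne0$, Minkowski's second theorem gives
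\begin{equation}\label{eq:mink}
\mu(R)\dom|\disc R|\dom\mu(R).
\end{equation}

Let~$\cF_g\subseteq\cH_g$ be Siegel's fundamental domain.

\begin{proposition}\label{prop:height}
Let~$J\in\cF_g$ be such that~$B=[J]\in\Sigma$, and write~$J$ as in~\eqref{eq:param}. Then the entries of~$\phi(m_1),\dots,\phi(m_r)$ and of~$c$ are algebraic numbers of bounded degree and of multiplicative height~$\dom\Delta(B)$.
\end{proposition}
\begin{proof}
By~\eqref{eq:mink}, the algebra~$E_B$ has a basis of elements~$e_j\in Z_B$ with~$\|e_j\|\dom\delta(B)$. Let~$U$ be the set formed by the~$e_j$ and the~$N(B)\phi(m_i)$. It consists of integer matrices, and its real span contains~$J$.

\emph{Operator norms.} Give~$\R^{2g}$ the Euclidean norm~$|v|^2=\psi(v,Jv)$. The adjoint of~$e_j$ is its image under the Rosati involution, which lies in~$E_B$. So~$e_j$ is normal, and its operator norm is~$\|e_j\|$.

The adjoint of~$u\in\fsp_{2g}(\R)$ is~$-JuJ^{-1}$. Put~$\theta=\exp(\frac\pi2\ad\xi)$. Since~$J=\exp(\frac\pi2J)$ and~$c$ commutes with~$\phi(\fm)$, we have~$J\phi(m_i)J^{-1}=\phi(\theta m_i)$. The squared Hilbert-Schmidt norm of~$\phi(m_i)$ is thus
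\[
-\tr\bigl(\phi(m_i)\phi(\theta m_i)\bigr).
\]
This depends only on the isomorphism class of the representation~$\phi$, so it is bounded. Hence all~$u\in U$ have operator norm at most~$T$, for some~$T$ with~$1\le T\dom\Delta(B)$.

\emph{The matrices~$\phi(m_i)$.} Let~$v\in\Z^{2g}$ be non-zero. Since~$\psi(v,Jv)\ne0$, the integer~$\psi(v,uv)$ is non-zero for some~$u\in U$. Therefore
\begin{equation}\label{eq:short}
1\le|\psi(v,uv)|\le T|v|^2.
\end{equation}
Let~$P+iQ$ be the period matrix of~$J$, and let~$q_1,\dots,q_g$ be the diagonal entries of~$Q$. For~$v=(a,b)\in\R^g\times\R^g$ we have
\[
|v|^2={}^t(a+Pb)\,Q^{-1}(a+Pb)+{}^tb\,Q\,b.
\]
On~$\cF_g$ the matrix~$P$ is bounded, $Q$ is Minkowski reduced, and~$q_k\gg1$. So~$|v|^2$ lies between two constant multiples of~$\sum_k(a_k^2/q_k+q_kb_k^2)$. Applying~\eqref{eq:short} to the first~$g$ basis vectors gives~$q_k\ll T$. Hence~$|\cdot|$ agrees with the standard norm up to a factor~$\ll T^{1/2}$, and every~$u\in U$ has entries~$\ll T^2$. This proves the assertion for the~$\phi(m_i)$.

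\emph{The matrix~$c$.} For~$\chi:E_B\to\C$, let~$W_\chi\subseteq\C^{2g}$ be the corresponding eigenspace. It is non-zero, and stable under~$J$ and~$\phi(\fm)$. As~$\fm=[\fm,\fm]$, the trace of~$\phi(\xi)$ on~$W_\chi$ vanishes. Thus
\[
\chi(c)=\tr(J|W_\chi)/\dim W_\chi.
\]
The eigenvalues of~$J$ are~$\pm i$, so~$\chi(c)$ lies in a finite subset of~$\Q(i)$ depending only on~$g$. Write~$c=\sum_j\lambda_je_j$. The~$\lambda_j$ solve the invertible linear system~$\sum_j\chi(e_j)\lambda_j=\chi(c)$, whose coefficients have degree at most~$2g$ and height~$\dom\delta(B)$. By Cramer's rule, the~$\lambda_j$ have bounded degree and height~$\dom\delta(B)$. The entries of the~$e_j$ were bounded above, and the assertion for~$c$ follows.
\end{proof}

\begin{corollary}\label{cor:CMdegree}
As~$C$ ranges over the CM points of~$\cA_g$, we have $[\Q(C):\Q]\dom\delta(C)$.
\end{corollary}
\begin{proof}
The conjugates of~$C$ are CM points with the same value of~$\delta$. By Proposition~\ref{prop:height} with~$\fm=0$, each is represented by a matrix~$J=c$ of bounded degree and of height~$\dom\delta(C)$. The number of such matrices is~$\dom\delta(C)$.
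\end{proof}

\section{An auxiliary CM abelian variety}\label{sec:CM}
\emph{This is the main step. We link the members of~$\Sigma$, up to powers and isogenies, to CM points by finitely many algebraic correspondences.}

\subsection{Facts on Faltings heights}
For an abelian variety~$B$ over~$\Qb$, let~$h_F(B)$ be the stable Faltings height, and put~$h(B)=\max\{1,h_F(B)\}$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The height~$h_F$ is additive on products. If there is an isogeny $B_1\to B_2$ of degree~$q$, then~$h_F(B_2)\le h_F(B_1)+\frac12\log q$. See~\cite[\S\S3--4]{Fa}.
\item\label{H2} Let~$h_W\ge0$ be the logarithmic Weil height for a Baily-Borel embedding of~$\cA_n$. Then~$h\ll1+h_W\ll h$ on~$\cA_n(\Qb)$. See~\cite[\S3]{Fa} and~\cite[Ch.~V, \S4]{FC}.
\item\label{H3} Let~$C$ be a simple abelian variety of bounded dimension, with complex multiplication by the maximal order of a CM field~$E$. Then~$h(C)\ll|\disc O_E|^\eps$ for every~$\eps>0$. This is deduced in~\cite[\S3]{Ts} from the averaged Colmez formula~\cite{AGHM,YZ}.
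\end{enumerate}

\begin{lemma}\label{lem:CMheight}
As~$C$ ranges over the CM points of~$\cA_n$, we have $h(C)\ll\delta(C)^\eps$ for every~$\eps>0$.
\end{lemma}
\begin{proof}
Write~$C=[J]$ and~$E_C=\prod E_i$, with the~$E_i$ fields. Let~$O$ be the maximal order of~$E_C$ and~$\nu=[O:Z_C]$, so that~$\delta(C)=\nu^2\prod|\disc O_{E_i}|$. The lattice~$\nu O\cdot\Z^{2n}$ has index at most~$\nu^{2n}$ in~$\Z^{2n}$. As an~$O$-module, it is a direct sum of fractional ideals of the~$E_i$. Since~$J\in E_C\otimes\R$, each summand defines an abelian variety, which has endomorphism ring~$O_{E_i}$ and is simple with complex multiplication. We conclude by~\ref{H3} and~\ref{H1}.
\end{proof}

\begin{lemma}\label{lem:corr}
Let~$W\subseteq\cA_n\times\cA_n$ be a subvariety on which the second projection has finite fibres. As~$(B_1,B_2)$ ranges over the algebraic points of~$W$,
\[
[\Q(B_1):\Q]\ll[\Q(B_2):\Q]\qquad\text{and}\qquad h(B_1)\ll h(B_2).
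\]
\end{lemma}
\begin{proof}
Replace~$W$ by the Zariski closure of its algebraic points, which is defined over a number field. The fibres have bounded cardinality, which gives the first bound. On each irreducible component, the coordinates of~$B_1$ are algebraic functions of those of~$B_2$. Hence~$h_W(B_1)\ll1+h_W(B_2)$ on a dense open subset, and then on all of~$W$ by induction on the dimension. Now apply~\ref{H2}.
\end{proof}

\subsection{The transfer of heights}
Put~$n=8g$. We let~$\End(\R^{2g})$ act diagonally on~$(\R^{2g})^8$.

\begin{proposition}\label{prop:transfer}
Fix~$A_0\in\cA_g(\Qb)$ and~$\eps>0$. Let~$B=[\phi(\xi)+c]\in\Sigma$ and~$\eta\in D$ be such that~$A_\eta=A_0$ and~$B_\eta\in\cA_g(\Qb)$. Then there is a lattice~$L\subseteq(\Q^{2g})^8$, stable under the~$\phi(m_i)$, with the following property. The complex torus~$(L_\R/L,\phi(\eta)+c)$ has a principal polarisation, for which it is a point~$B'_\eta\in\cA_n(\Qb)$ satisfying
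\[
[\Q(B'_\eta):\Q]\dom\delta(B)\qquad\text{and}\qquad h(B'_\eta)\ll\delta(B)^\eps.
\]
The constants are independent of~$B$ and~$\eta$.
\end{proposition}

We need two classical results.
\begin{itemize}
\item \emph{Zarhin's trick}~\cite{Za}. For every abelian variety~$B_1$, the abelian variety~$(B_1\times B_1^\vee)^4$ has a principal polarisation.
\item \emph{The theorem of Borel and Harish-Chandra}~\cite[Th.~6.9]{BHC}. In a rational representation of a reductive~$\Q$-group~$H$, the intersection of a closed~$H(\C)$-orbit with an~$H(\Z)$-stable lattice is a finite union of~$H(\Z)$-orbits.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
\emph{Step 1: the lattice.} By the choice of the~$m_i$, some lattice in~$\Q^{2g}$ is stable under the~$\phi(m_i)$. The~$Z_B$-module~$L_0$ it generates is a lattice stable under both~$Z_B$ and the~$\phi(m_i)$. So is its dual~$L_0^\vee$ for~$\psi$, because the~$\phi(m_i)$ are skew for~$\psi$ and~$Z_B$ is stable under the Rosati involution. Put
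\[
L=(L_0\oplus L_0^\vee)^4.
\]
For the complex structure~$J=\phi(\xi)+c$, the lattices~$L_0$ and~$L_0^\vee$ define dual abelian varieties. By Zarhin's trick, $L$ carries a unimodular symplectic form~$\psi'$ which polarises~$J$. The Lie algebra~$\fsp(\psi')$ is rational and contains~$J$, so it contains~$\fh(J)$.

Choose a symplectic basis of~$L$, and let~$\phi'$ and~$c'$ be the expressions of~$\phi$ and~$c$ in this basis. Then
\[
\phi'(m_i)\in\fsp_{2n}(\Z),
\]
and~$\phi'(D)+c'\subseteq\cH_n$ by~\ref{S1}. We define
\[
B'_\eta=[\phi'(\eta)+c'],\qquad C=[\phi'(\tau)+c'].
\]
The point~$B'_\eta$ is algebraic, since it is isogenous to~$B_\eta^8$.

\emph{Step 2: $C$ is a CM point, and~$\delta(C)\dom\delta(B)$.} Fix a basis~$t_1,\dots,t_s$ of~$\ft$ inside~$\sum\Z m_i$. Let~$R\subseteq\End(L)$ be the ring generated by~$Z_B$ and the~$\phi(t_k)$. These generators are semisimple and commute, so~$R$ is an order in a product of number fields~$R_\Q$. The complex structure of~$C$ lies in~$R\otimes\R$. Hence~$C$ is a CM point.

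The algebra~$R_\Q$ is spanned over~$E_B$ by monomials of bounded degree in the~$\phi(t_k)$. The eigenvalues of the~$\phi(t_k)$ depend only on the isomorphism class of~$\phi$, so they are bounded. Thus~$\mu(R)\ll\mu(Z_B)$, and~$|\disc R|\dom\delta(B)$ by~\eqref{eq:mink}.

The commutant of~$R_\Q$ lies in~$\End(C)\otimes\Q$, so~$E_C\subseteq R_\Q$ by the double commutant theorem. As~$Z_C\supseteq E_C\cap R$, we obtain
\[
\delta(C)\le|\disc O_{E_C}|\,[O_{E_C}:E_C\cap R]^2\le|\disc O_{R_\Q}|\,[O_{R_\Q}:R]^2=|\disc R|.
\]

\emph{Step 3: finiteness of the~$\phi'$.} The Lie algebra homomorphisms $\fm_\C\to\fsp_{2n}(\C)$ form a closed subvariety of~$\fsp_{2n}(\C)^r$. At any point, its tangent vectors are~$1$-cocycles, and the tangent space to the~$Sp_{2n}(\C)$-orbit is the space of coboundaries. By Whitehead's lemma, $H^1(\fm_\C,\fsp_{2n}(\C))=0$. So every orbit is open in this subvariety. Consequently there are finitely many orbits, and they are closed.

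The point~$(\phi'(m_i))_i$ is integral. By the theorem of Borel and Harish-Chandra, we may choose the symplectic basis in Step~1 so that~$\phi'$ belongs to a finite set independent of~$B$. We may therefore regard~$\phi'$ as fixed.

\emph{Step 4: the correspondence.} Let~$\fh_1=\phi'(\fm)$, and let~$\fh_2$ be its centraliser in~$\fsp_{2n}$. Then~$\fh_1\oplus\fh_2$ is the Lie algebra of a connected reductive~$\Q$-group, and it contains~$\phi'(\xi)+c'$. So~\eqref{eq:product} gives a finite morphism
\[
f:S_1\times S_2\to\cA_n,\qquad S_1=\Gamma_1\sous D,
\]
which depends only on~$\phi'$. By construction,
\[
B'_\eta=f(\overline\eta,\overline{c'}),\qquad C=f(\overline\tau,\overline{c'}).
\]
We take~$\Gamma_1$ small enough for~$\eta\mapsto A_\eta$ to induce a finite morphism~$S_1\to\cA_g$, as in~\ref{S2}. Since~$A_\eta=A_0$, the class~$\overline\eta$ lies in a finite set, and we may regard it as fixed too.

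The pair~$(B'_\eta,C)$ now lies on the image~$W$ of the fixed morphism
\[
S_2\to\cA_n\times\cA_n,\qquad y\mapsto\bigl(f(\overline\eta,y),f(\overline\tau,y)\bigr).
\]
As~$f$ is finite, $W$ is closed and its second projection has finite fibres. Lemma~\ref{lem:corr}, Corollary~\ref{cor:CMdegree} and Lemma~\ref{lem:CMheight} give, for every~$\eps'>0$,
\[
[\Q(B'_\eta):\Q]\ll[\Q(C):\Q]\dom\delta(C),\qquad h(B'_\eta)\ll h(C)\ll\delta(C)^{\eps'}.
\]
Together with Step~2, this proves the proposition.
\end{proof}

\section{Lower bounds for Galois orbits}\label{sec:Galois}
\emph{We deduce the Galois bound, which plays the role of the main technical theorem of~\cite{RY4}.}

\begin{theorem}\label{thm:Galois}
Let~$F\subseteq\C$ be a finitely generated field containing~$\Q(A)$. Every~$B\in\Sigma$ is algebraic over~$F$, and, as~$B$ ranges over~$\Sigma$,
\[
\Delta(B)\dom[F(B):F].
\]
\end{theorem}

\subsection{Specialisation}
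We first move~$B$ to an algebraic point. We use the following consequence of Serre's specialisation argument; see~\cite[\S1]{No} and~\cite[Th.~5.2]{An}.

\begin{theorem}\label{thm:Serre}
Let~$Y\subseteq\cA_g$ be irreducible, locally closed and defined over~$\Qb$. The maximum over~$Y(\C)$ of the dimension of the Mumford-Tate group is attained at a point of~$Y(\Qb)$.
\end{theorem}

\begin{lemma}\label{lem:special}
There is~$A_0\in\cA_g(\Qb)$ with the following property. Every $B=[J]\in\Sigma$ is algebraic over~$F$, and there is~$\eta\in D$, depending on~$B$, such that
\[
A_\eta=A_0,\qquad[\Q(B_\eta):\Q]\ll[F(B):F],\qquad\fh(\phi(\eta)+c)=\fh(J).
\]
\end{lemma}
When~$A$ is algebraic, one can simply take~$A_0=A$ and~$\eta=\xi$.
\begin{proof}
Let~$Y$ be the Zariski closure of~$A$ over~$\Qb$. Its smooth locus contains~$A$. By Theorem~\ref{thm:Serre}, there is a smooth point~$A_0\in Y(\Qb)$ whose Mumford-Tate group has dimension at least that of~$A$. Let~$k$ be a number field over which~$Y$ and~$A_0$ are defined. Replacing~$F$ by~$Fk$, we may assume~$k\subseteq F$.

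The derived algebra of~$\fh(J_A\oplus J)$ is the graph of~$\phi$. By~\ref{S1} and~\ref{S2}, the set
\[
\{(A_\eta,B_\eta)\mid\eta\in D\}\subseteq\cA_g\times\cA_g
\]
is therefore a subvariety defined over~$\Qb$. Its first projection is finite, because~$\eta\mapsto A_\eta$ induces a finite morphism on~$\Gamma\sous D$. It contains the Zariski closure~$Y'$ of~$(A,B)$ over~$\Qb$. Hence~$Y'\to Y$ is finite and surjective. In particular~$d=[k(A,B):k(A)]$ is finite, and~$Y'$ has an algebraic point~$(A_\eta,B_\eta)$ with~$A_\eta=A_0$.

The union of the conjugates of~$Y'$ over~$k$ is an integral~$k$-variety, finite of degree~$d$ over~$Y$. A regular function on the inverse image of a smooth affine neighbourhood of~$A_0$ satisfies a monic equation of degree~$d$. By normality, its coefficients can be taken regular on that neighbourhood. Evaluating at~$(A_0,B_\eta)$ gives~$[k(B_\eta):k]\le d$. The algebraic closure~$F_0$ of~$k(A)$ in~$F$ is finite over~$k(A)$, and~$[F_0(B):F_0]=[F(B):F]$. So~$d\ll[F(B):F]$.

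It remains to prove the last equality. The algebra~$\fh(\eta+c(J_A))$ is contained in~$\fh(J_A)$, and equals it by the choice of~$A_0$. So no proper rational subalgebra of~$\fm$ contains~$\eta$. Hence the subalgebra~$\fh'=\fh(\phi(\eta)+c)$ of~$\fh(J)=\phi(\fm)\oplus\fz(J)$ projects onto~$\phi(\fm)$, and~$[\fh',\fh']=\phi(\fm)$. It follows that~$\fh'$ contains~$c$ and~$J$. Thus~$\fh'=\fh(J)$.
\end{proof}

\subsection{The estimates of Masser and Wüstholz}

\begin{theorem}\label{thm:MW}
Let~$B_1,B_2$ be principally polarised abelian varieties over~$\Qb$. The following hold, with constants depending only on the dimension.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If~$B_1$ and~$B_2$ are isogenous, there is an isogeny~$B_1\to B_2$ of degree~$\dom[\Q(B_1,B_2):\Q]\cdot h(B_1)$. It need not respect the polarisations.
\item The discriminant of~$\End(B_1)$ for the Rosati form~$\tr(ab^\dagger)$ is $\dom[\Q(B_1):\Q]\cdot h(B_1)$.
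\end{enumerate}
\end{theorem}

For~(i), see~\cite[Th.~II and p.~23]{MW95}. For~(ii), see~\cite[pp.~642, 650]{MW94}, and also~\cite{DO}. These references use fields of definition in place of fields of moduli. The difference is harmless: adding a level~$3$ structure gives an extension of bounded degree over which the abelian varieties, their polarisations and their homomorphisms are defined.

Part~(ii) implies
\begin{equation}\label{eq:centre}
\delta(B_1)\dom[\Q(B_1):\Q]\cdot h(B_1).
\end{equation}
Indeed, let~$T$ be the right-hand side. The Rosati form is integral and positive definite. By Minkowski's theorem, $\End(B_1)\otimes\Q$ has a basis of endomorphisms~$a_i$ of norm~$\dom T$. An element~$\sum x_ia_i$ is central if and only if~$\sum_ix_i\tr([a_i,a_j]a_k)=0$ for all~$j,k$. This system has integer coefficients~$\dom T$, so its solution space is spanned by integer vectors of size~$\dom T$. The Rosati norm bounds the eigenvalues. Thus~$\mu(Z_{B_1})\dom T$, and~\eqref{eq:mink} gives~\eqref{eq:centre}.

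\subsection{Proof of Theorem~\ref{thm:Galois}}
Let~$B=[J]\in\Sigma$, and put~$d=[F(B):F]$ and~$\delta=\delta(B)$. Take~$\eta$ from Lemma~\ref{lem:special}, and then~$L$ and~$B'_\eta$ from Proposition~\ref{prop:transfer}. Since~$\fh(\phi(\eta)+c)=\fh(J)$, the varieties~$B$ and~$B_\eta$ have the same endomorphism ring. In particular~$\delta(B_\eta)=\delta$.

By Theorem~\ref{thm:MW}(i), there is an isogeny
\[
u:B'_\eta\to B_\eta^8\qquad\text{of degree}\qquad q\dom d\delta.
\]
By~\ref{H1} we have~$8h_F(B_\eta)\le h_F(B'_\eta)+\frac12\log q$. Therefore, for every~$\eps>0$,
\[
h(B_\eta)\ll(d\delta)^\eps.
\]
Applying~\eqref{eq:centre} to~$B_\eta$, we find~$\delta\ll d^{\,b}(d\delta)^{b\eps}$, with~$b$ depending only on~$g$. The choice~$\eps=1/(2b)$ gives
\[
\delta\dom d,\qquad\text{and hence}\qquad q\dom d.
\]

Finally, view~$u$ as an automorphism of~$(\Q^{2g})^8$. It commutes with~$\phi(\eta)+c$, hence with~$\fh(J)$, hence with the~$\phi(m_i)$. So the lattice~$u(L)$ is stable under the~$\phi(m_i)$. It has index~$q$ in~$\Lambda=(\Z^{2g})^8$, and thus
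\[
q\,\phi(m_i)\Lambda\subseteq\phi(m_i)\,u(L)\subseteq u(L)\subseteq\Lambda.
\]
This shows~$N(B)\le q$. We conclude that~$\Delta(B)\le q\delta\dom d$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\emph{We prove Theorem~\ref{thm:type} by the strategy of Pila and Zannier, first in~$\cA_g$ and then in general.}

\subsection{Facts on weakly special subvarieties}
The weakly special subvarieties are the totally geodesic ones~\cite{Mo}. In particular, an irreducible subvariety is weakly special if and only if its image under a change of arithmetic subgroup, or under a morphism as in~\ref{S2}, is weakly special.

For an irreducible~$V\subseteq\cA_g$, let~$V^{ws}$ be the Zariski closure of the union of the weakly special subvarieties of positive dimension contained in~$V$. ``Definable'' refers to the o-minimal structure~$\R_{an,\exp}$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} \emph{Definability}~\cite{PS}. The map~$J\mapsto[J]$ is definable on~$\cF_g$.
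\item\label{G2} \emph{Counting} (\cite{PW}, in the form~\cite[Cor.~7.2]{HP16}). Let~$\mathcal Y\subseteq\R^a\times\R^b$ be definable, and fix~$k\ge1$ and~$\eps>0$. Suppose that along every continuous definable path in~$\mathcal Y$ whose first projection is semialgebraic, the second projection is constant. Then, for~$T\ge1$, there are~$\ll T^\eps$ points~$z\in\R^b$ such that~$(y,z)\in\mathcal Y$ for some~$y$ with coordinates of degree at most~$k$ and height at most~$T$.
\item\label{G3} \emph{Ax-Lindemann}~\cite[Th.~6.1]{PT14}. If a non-constant real analytic semialgebraic arc in~$\cH_g$ maps into~$V$, then it maps into~$V^{ws}$.
\item\label{G4} \emph{Ullmo's theorem} (\cite[Th.~4.1]{Ul}, with~\cite{PT14}; see also~\cite[Th.~7.1]{RU}). If~$V^{ws}=V$, then~$V=f(S_1\times V_2)$, for some~$f$ as in~\eqref{eq:product} with~$\dim S_1>0$ and some irreducible subvariety~$V_2\subseteq S_2$.
\end{enumerate}
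In~\ref{G4}, the image of~$f$ is the smallest special subvariety containing~$V$, and~$S_2$ may be a point.

\subsection{Counting}
\begin{proposition}\label{prop:finite}
The set~$\Sigma_V=\Sigma\cap(V\smallsetminus V^{ws})$ is finite.
\end{proposition}
\begin{proof}
Write~$\xi=\sum\xi_im_i$ with~$\xi_i\in\R$. Let~$\mathcal Y$ be the set of pairs $((y_0,\dots,y_r),J)\in\End(\R^{2g})^{r+1}\times\cF_g$ such that
\[
J=y_0+\xi_1y_1+\dots+\xi_ry_r\qquad\text{and}\qquad[J]\in V\smallsetminus V^{ws}.
\]
It is definable by~\ref{G1}. If the first projection of a path in~$\mathcal Y$ is semialgebraic, so is the second, which is a linear function of the first. Were it not constant, it would contain an arc contradicting~\ref{G3}. So~\ref{G2} applies to~$\mathcal Y$.

A point~$B=[J]\in\Sigma_V$, with~$J\in\cF_g$, gives the point
\[
\bigl((c,\phi(m_1),\dots,\phi(m_r)),J\bigr)\in\mathcal Y.
\]
Let~$F$ be a finitely generated field over which~$A$, $V$ and~$V^{ws}$ are defined. By Proposition~\ref{prop:height} and Theorem~\ref{thm:Galois}, the first projection of this point has bounded degree and height~$\dom[F(B):F]$. Taking~$\eps$ small in~\ref{G2}, we obtain
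\begin{equation}\label{eq:count}
\#\{B\in\Sigma_V\mid[F(B):F]\le d\}\ll d^{1/2}\qquad(d\ge1).
\end{equation}
By Lemma~\ref{lem:stable}, a point of~$\Sigma_V$ of degree~$d$ over~$F$ has all its~$d$ conjugates in~$\Sigma_V$. Hence~$d\ll d^{1/2}$, and the degrees are bounded. A second application of~\eqref{eq:count} shows that~$\Sigma_V$ is finite.
\end{proof}

\subsection{The case of \texorpdfstring{$\cA_g$}{Ag}}\label{sec:Ag}
Let~$V\subseteq\cA_g$ be irreducible, with a Zariski dense set of points of one type. Take for~$A$ one of these points. We show by induction on~$\dim V$ that~$V$ is weakly special. Points are weakly special, so we assume~$\dim V>0$. Then~$V^{ws}=V$ by Proposition~\ref{prop:finite}, and we can write~$V=f(S_1\times V_2)$ as in~\ref{G4}.

Let~$\tau_1\in D_1$ be the first component of a CM point of~$D_1+D_2$. It is contained in a commutative rational subalgebra~$\ft_1\subseteq\fh_1$. Put
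\[
V'=f(\{\overline{\tau_1}\}\times V_2).
\]
This is an irreducible subvariety, and~$\dim V'<\dim V$.

For~$J_1\in D_1$ and~$J_2\in D_2$, we claim that the type of~$\tau_1+J_2$ is a quotient of the type of~$J_1+J_2$. Let~$\fn$ be the smallest rational subalgebra of~$\fh_2$ containing~$J_2$. The projection to~$\fh_2$ maps both~$\fh(J_1+J_2)$ and~$\fh(\tau_1+J_2)$ onto~$\fn$, and sends both complex structures to~$J_2$. The second algebra lies in~$\ft_1\oplus\fn$, so its derived algebra maps isomorphically onto~$[\fn,\fn]$. The claim follows.

As~$f$ is finite, the points of~$S_1\times V_2$ above~$\Sigma$ are Zariski dense, and so are their projections to~$V_2$. By the claim, $V'$ has a Zariski dense set of points of finitely many types, and therefore a Zariski dense set of points of one type. By induction, $V'$ is weakly special. Hence~$V_2$ is weakly special, and so are~$S_1\times V_2$ and~$V$.

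\subsection{The general case}
Let~$(G,X)$ and~$V$ be as in Theorem~\ref{thm:type}. The component of~$Sh_K(G,X)$ containing~$V$ has the form~$\Gamma\sous X^+$, where~$X^+$ is a component of~$X$ and~$\Gamma$ is an arithmetic subgroup of~$G^{ad}(\Q)^+$.

Since~$(G,X)$ is of abelian type, its adjoint datum is isomorphic to that of a subdatum~$(G',X')$ of some~$(GSp_{2g},\cH_g^\pm)$. By real approximation, $G^{ad}(\Q)$ permutes the components of~$X^{ad}$ transitively. So we may choose the isomorphism in such a way that~$X^+$ is a component of~$X'$. After conjugating by an element of~$GSp_{2g}(\Q)$, this component lies in~$\cH_g$. For a suitable subgroup~$\Gamma'\le\Gamma$ of finite index, we obtain finite morphisms
\[
\Gamma\sous X^+\xleftarrow{\ \alpha\ }\Gamma'\sous X^+\xrightarrow{\ \beta\ }\cA_g,
\]
with~$\alpha$ surjective. Both preserve types, by~\S\ref{sec:type}.

Let~$\widetilde V$ be an irreducible component of~$\alpha^{-1}(V)$ which maps onto~$V$. Then~$\widetilde V$ and~$\beta(\widetilde V)$ contain Zariski dense sets of points of one type. By~\S\ref{sec:Ag}, the variety~$\beta(\widetilde V)$ is weakly special. Hence so are~$\widetilde V$ and~$V$. This proves Theorem~\ref{thm:type}, and with it Theorem~\ref{thm:main}.\qed

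\end{document}
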